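\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title{The fourth moment of $\zeta'(\rho)$ to within one part in $128$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hughes, Keating and O'Connell conjectured that the sum of $|\zeta'(\rho)|^4$ over the zeros of the Riemann zeta function up to height $T$ is asymptotic to $T(\log T)^9/(2880\pi^3)$. Assuming the Riemann hypothesis, Ng showed that the ratio of the sum to this prediction eventually lies between $0.197$ and $14.85$. Assuming the Riemann hypothesis for Dirichlet $L$-functions, we show that every limit point of the ratio lies between $127/128$ and $129/128$. We prove similar results for Hughes's conjecture on the shifted fourth moment and for all higher derivatives. The asymptotic formula itself is not proved: we isolate one cross term, predicted to be negligible, which we can bound but not evaluate.
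\end{abstract}

\maketitle

\section{Introduction}

In the 1980s Gonek \cite{gonek84,gonek89} and Hejhal \cite{hejhal} began the study of the discrete moments
\begin{equation}
J_k(T)=\sum_{0<\gamma\leq T}|\zeta'(\rho)|^{2k},
\end{equation}
where $\rho=\frac12+i\gamma$ runs over the nontrivial zeros of $\zeta(s)$, counted with multiplicity. Put $L=\log(T/2\pi)$. By modelling the zeta function with the characteristic polynomial of a random unitary matrix, Hughes, Keating and O'Connell \cite{hko} conjectured an asymptotic formula for $J_k(T)$, of order $TL^{(k+1)^2}$ and with an explicit constant. For $k=1$ this is Gonek's theorem $J_1(T)\sim TL^4/(24\pi)$, proved on the Riemann hypothesis (RH) in \cite{gonek84}. For larger integers $k$ the order of magnitude is known conditionally, by work of Milinovich and Ng \cite{milng} and Kirila \cite{kirila}, but the constant is not.

Our subject is the first open integer case,
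\begin{equation}\label{eq:hko}
J_2(T)\sim \frac{TL^9}{2880\pi^3}.
\end{equation}
Hughes \cite{hughes} extended this prediction to
\begin{equation}\label{eq:hughes}
\sum_{0<\gamma\leq T}\Big|\zeta\Big(\rho+\frac{2\pi ix}{L}\Big)\Big|^4\sim W(x)\frac{TL^5}{4\pi^3}
\end{equation}
for real $x\neq0$, where
\begin{equation}\label{eq:W}
W(x)=1-\frac{\sin^2\pi x}{(\pi x)^2}-\frac{3(\sin \pi x-\pi x\cos\pi x)^2}{(\pi x)^4}.
\end{equation}

The rigorous evidence starts with Conrey, Ghosh and Gonek \cite{cgg}. On the Riemann hypothesis for Dirichlet $L$-functions (GRH) they evaluated the analogue of (\ref{eq:hughes}) in which $\zeta(s)^2$ is replaced by $\zeta(s)\sum_{n\leq T^\theta}n^{-s}$ with $\theta<\frac12$.

Ng \cite{ng} treated the full fourth moment. He proved on RH that
\begin{equation}\label{eq:ng}
\frac{(\sqrt{97}-\sqrt{61})^2}{21}+o(1)\leq \frac{2880\pi^3J_2(T)}{TL^9}\leq \frac{(\sqrt{97}+\sqrt{61})^2}{21}+o(1).
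\end{equation}
These constants are $0.1979\ldots$ and $14.849\ldots$, and to our knowledge they have not been improved.

More recently Bettin and Fazzari \cite{betfaz} proved a smoothed form of (\ref{eq:hughes}) after integration in $x$ against a function whose Fourier transform is supported in $(-\frac12,\frac12)$. Such an average does not determine the moment at any one value of $x$, and so does not reach (\ref{eq:hko}).

There are two difficulties. The first is that $\zeta'(s)^2$ is a Dirichlet polynomial of length $T^2$. Ng uses the approximate functional equation to cut it into two polynomials of length $T$, and estimates their cross term by the Cauchy--Schwarz inequality. If (\ref{eq:hko}) holds, that cross term cancels most of the contribution of the two halves, so a great deal is lost by not evaluating it.

The second difficulty is that a cross term of this kind contains the square of the factor in the functional equation. Stationary phase then leads to sums of $e^{4\pi i\sqrt n}$ in which $n$ has a long prime variable. These resemble the sums in Hypothesis S of Iwaniec, Luo and Sarnak \cite{ils}, and GRH does not appear to give enough cancellation in them.

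We deal with the first difficulty by cutting in different coordinates. Consider a Dirichlet polynomial
\[
\sum_{m,n}F\Big(\frac{\log m}{L},\frac{\log n}{L}\Big)(mn)^{-s}
\]
with $F$ symmetric, and describe it by the antisymmetric function
\begin{equation}\label{eq:Psi}
\Psi(u,v)=\int_v^uF(a,u+v-a)\,da.
\end{equation}
On the random matrix side this amounts to expanding a product of two characteristic polynomials in Schur functions with two columns, as in Bump and Gamburd \cite{bumgam}. In terms of $\Psi$ the predicted mean square over the zeros is a simple quadratic form on $[0,1]^2$. We prove the prediction when $\Psi$ is supported where $\min(u,v)<\frac12$, and also when it is supported where $\max(u,v)>\frac12$. This leaves only the interaction between the squares $[0,\frac12]^2$ and $[\frac12,1]^2$, whose predicted value is zero. The equation $\zeta(\rho)=0$ allows us to subtract any function $f(u)-f(v)$ from $\Psi$. For $\zeta'(s)^2$, the best choice of $f$ leaves only $2^{-8}$ of the predicted moment on each of these squares. The second difficulty remains, but it is confined to this small term.

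We compute sums over zeros by differentiating an average of a ratio of zeta functions, as Conrey and Snaith do conjecturally in \cite{consna07}. The observation that a support condition leaves only the simplest terms of a ratios formula, which can then be integrated explicitly against the test function, is used for eigenvalue statistics by Conrey and Snaith \cite{consna14} and by Mason and Snaith \cite{massna}. Here the required ratio average is proved, with additive characters handled by the method of \cite{cgg}.

We assume GRH throughout. A proof of GRH has recently been announced by Alp\"oge \cite{alpoge}, but we keep it as a hypothesis.

\section{Results}

Our main result replaces (\ref{eq:ng}) by the following.

\begin{theorem}\label{theo:main}
Assume GRH. As $T\to\infty$,
\begin{equation}
\frac{127}{128}+o(1)\leq \frac{2880\pi^3}{TL^9}\sum_{0<\gamma\leq T}|\zeta'(\rho)|^4\leq\frac{129}{128}+o(1).
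\end{equation}
\end{theorem}

The same argument applies to (\ref{eq:hughes}) at every individual shift.

\begin{theorem}\label{theo:shift}
Assume GRH. For each fixed real $x\neq 0$,
\begin{equation}
\limsup_{T\to\infty}\bigg|\frac{4\pi^3}{TL^5}\sum_{0<\gamma\leq T}\Big|\zeta\Big(\rho+\frac{2\pi ix}{L}\Big)\Big|^4-W(x)\bigg|\leq\frac18W\Big(\frac x2\Big).
\end{equation}
\end{theorem}

Both are cases of a general statement, for which we need some notation. Fix a smooth function $w\geq0$, compactly supported in $(0,\infty)$, with $\int w=1$. For functions $\Phi_1,\Phi_2$ on the critical line put
\begin{equation}
\langle\Phi_1,\Phi_2\rangle_T=\frac{\pi^3}{3TL^5}\sum_\gamma w\Big(\frac\gamma T\Big)\Phi_1(\rho)\overline{\Phi_2(\rho)},\qquad \|\Phi\|_T^2=\langle\Phi,\Phi\rangle_T.
\end{equation}
For $F\in C_c^\infty(\mathbb R^2)$ let
\begin{equation}
D[F](s)=\sum_{m,n\geq1}F\Big(\frac{\log m}{L},\frac{\log n}{L}\Big)(mn)^{-s}.
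\end{equation}
Let $\mathcal A$ be the space of complex valued $\Psi\in C_c^\infty(\mathbb R^2)$ with $\Psi(v,u)=-\Psi(u,v)$. For $\Psi\in\mathcal A$ set
\begin{equation}
F_\Psi=\tfrac12(\partial_u-\partial_v)\Psi,\qquad D_\Psi=D[F_\Psi].
\end{equation}
Then $F_\Psi$ is symmetric, and (\ref{eq:Psi}) holds with $F=F_\Psi$. For an interval $I$ define
\begin{equation}\label{eq:Q}
\begin{split}
Q_I(\Psi)&=\frac12\int_I\int_I|\Psi(u,v)|^2\,du\,dv-\frac1{|I|}\int_I\Big|\int_I\Psi(u,v)\,dv\Big|^2du\\
&=\min_{f\in L^2(I)}\frac12\int_I\int_I|\Psi(u,v)-f(u)+f(v)|^2\,du\,dv.
\end{split}
\end{equation}
The minimum is attained when $f(u)$ is the mean of $\Psi(u,\cdot)$ over $I$. We write $Q$, $Q_-$ and $Q_+$ for $Q_I$ with $I=[0,1]$, $[0,\frac12]$ and $[\frac12,1]$ respectively.

\begin{theorem}\label{theo:general}
Assume GRH. For every $\Psi\in\mathcal A$,
\begin{equation}\label{eq:general}
\limsup_{T\to\infty}\Big|\,\|D_\Psi\|_T^2-Q(\Psi)\Big|\leq2\sqrt{Q_-(\Psi)\,Q_+(\Psi)}.
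\end{equation}
\end{theorem}

In Sections \ref{sect:low} and \ref{sect:high} we prove the exact formula $\|D_\Psi\|_T^2\to Q(\Psi)$ under each of the two support conditions. In Section \ref{sect:all} we deduce Theorem \ref{theo:general}, then Theorems \ref{theo:main} and \ref{theo:shift}, and finally a result for higher derivatives.

The proofs rest on four lemmas. Below, $A$ denotes an arbitrarily large constant and $\varepsilon$ an arbitrarily small one, not always the same. Implied constants may depend on these, on $w$ and on the test functions. We write $e(x)=e^{2\pi ix}$, and $(c)$ is the vertical line with real part $c$. We use the transform
\begin{equation}
\tilde F(\alpha_1,\alpha_2)=\iint F(a,b)e^{\alpha_1a+\alpha_2b}\,da\,db.
\end{equation}
For some $C$ depending on the support of $F$ it satisfies
\begin{equation}\label{eq:decay}
\tilde F(\alpha_1,\alpha_2)\ll e^{C(|\Re\alpha_1|+|\Re\alpha_2|)}(1+|\alpha_1|+|\alpha_2|)^{-A},
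\end{equation}
and on any two vertical lines
\begin{equation}\label{eq:inverse}
F(a,b)=\frac1{(2\pi i)^2}\iint\tilde F(\alpha_1,\alpha_2)e^{-\alpha_1a-\alpha_2b}\,d\alpha_1\,d\alpha_2.
\end{equation}

The first lemma collects standard facts about smoothed sums.

\begin{lemma}\label{lem:1}
Let $s=\frac12+it$ with $t\asymp T$, and let $F\in C_c^\infty(\mathbb R^2)$.

{\rm (a)} We have
\[
D[F](s)=\frac1{4\pi^2}\iint\tilde F(ix,iy)\,\zeta\Big(s+\frac{ix}L\Big)\zeta\Big(s+\frac{iy}L\Big)dx\,dy+O(T^{-A}).
\]

{\rm (b)} If $F$ vanishes in a neighbourhood of $[0,1]^2$, then $D[F](s)\ll T^{-A}$.

{\rm (c)} If $\kappa\in C_c^\infty(\mathbb R)$ equals $1$ on $[-1,2]$, then for a fixed integer $j\geq0$ and fixed real $y$,
\[
\sum_{n\geq1}\kappa\Big(\frac{\log n}L\Big)\Big(\frac{\log n}L\Big)^jn^{-s-iy/L}=(-L)^{-j}\zeta^{(j)}\Big(s+\frac{iy}L\Big)+O(T^{-A}).
\]
\end{lemma}

The second is an upper bound of the right order.

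\begin{lemma}\label{lem:2}
Uniformly for real $|y|\leq T^{1/4}$,
\begin{equation}\label{eq:upper}
\sum_{0<\gamma\leq T}|\zeta(\rho+iy)|^4\ll TL^5.
\end{equation}
Consequently there is a constant $C_w$, depending only on $w$, such that for all $F\in C_c^\infty(\mathbb R^2)$
\begin{equation}\label{eq:upper2}
\limsup_{T\to\infty}\|D[F]\|_T\leq C_w\iint|\tilde F(ix,iy)|\,dx\,dy.
\end{equation}
\end{lemma}

The third expresses the functional equation, which we write as $\zeta(s)=X(s)\zeta(1-s)$.

\begin{lemma}\label{lem:3}
For $\Psi\in\mathcal A$ let $\Psi^*(u,v)=\overline{\Psi(1-v,1-u)}$. Then
\begin{equation}
\big\|D_\Psi-X^2\,\overline{D_{\Psi^*}}\big\|_T\to0.
\end{equation}
\end{lemma}

The last lemma is the ratio average. For complex $\delta$ define $r_\delta(k)$ by
\[
\sum_{k\geq1}\frac{r_\delta(k)}{k^s}=\frac{\zeta(s+\delta/L)}{\zeta(s)},
\]
and put
\begin{equation}\label{eq:I}
I(\delta)=\int_{-\infty}^\infty w\Big(\frac tT\Big)\Big(\sum_{k\leq T^4}\frac{r_\delta(k)}{k^{1/2+it}}\Big)\big|D_\Psi(\tfrac12+it)\big|^2\,dt.
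\end{equation}
Also let
\begin{equation}\label{eq:g}
R(z)=\frac{z}{(z+\alpha_1)(z+\alpha_2)(z+\delta)},\qquad g(u)=\frac1{2\pi i}\oint e^{zu}R(z)\,dz,
\end{equation}
where the contour encloses all the poles. The function $g$ is entire in $u,\alpha_1,\alpha_2$ and $\delta$, and $g(0)=0$.

\begin{lemma}\label{lem:4}
Let $\Psi\in\mathcal A$ be supported in $\{(u,v)\in[-1,\frac54]^2:\min(u,v)<\frac12\}$. Then, uniformly for $|\delta|=1$,
\[
I(\delta)=\frac6{\pi^2}TL^4\big(\mathcal I(\delta)+o(1)\big),
\]
where
\begin{equation}\label{eq:calI}
\mathcal I(\delta)=\frac1{(2\pi i)^2}\int_{(3)}\int_{(2)}\tilde F_\Psi(\alpha_1,\alpha_2)\int_0^1\!\!\int_0^1g(u)g'(v)\overline{\Psi(u,v)}\,du\,dv\,d\alpha_1\,d\alpha_2.
\end{equation}
\end{lemma}

\section{Proof of key lemmas}

We use the following standard consequences of GRH (see \cite[Chapter 5]{ik}). In $\Re s\geq\frac12+\varepsilon$, the functions $L(s,\chi)^{\pm1}$ are holomorphic and $O((q(1+|s|))^\varepsilon)$ for every nonprincipal character $\chi$ modulo $q$. In the same region $1/\zeta(s)$ is holomorphic and $O((1+|s|)^\varepsilon)$. Also $\zeta(\frac12+it)\ll(1+|t|)^\varepsilon$.

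\begin{proof}[Proof of Lemma \ref{lem:1}]
For $f\in C_c^\infty(\mathbb R)$, with $\tilde f(z)=\int f(a)e^{za}da$, we have
\begin{equation}\label{eq:onevar}
\sum_{n\geq1}f\Big(\frac{\log n}L\Big)n^{-s}=\frac1{2\pi i}\int_{(L)}\tilde f(z)\,\zeta\Big(s+\frac zL\Big)dz.
\end{equation}
The residue at $z=(1-s)L$ is $O(T^{-A})$, by the one variable form of (\ref{eq:decay}). Moving the line to $\Re z=0$ in each of the two variables gives (a).

Suppose that $f$ is supported in $[1+\eta,\infty)$ with $\eta>0$, and let $B\geq1$. On $\Re z=-BL$ we have $\tilde f(z)\ll T^{-B(1+\eta)}(1+|z|)^{-A}$ and $\zeta(s+z/L)\ll(T+|z|)^B$. Hence (\ref{eq:onevar}) is $O(T^{-B\eta})$ for every $B$. In (b), a partition of unity splits $F$ into four pieces, supported in $a<0$, $b<0$, $a\geq1+\eta$ and $b\geq1+\eta$. The first two give empty sums. For the other two we use the bound just obtained in one variable and sum trivially in the other.

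In (c) we may redefine $\kappa$ to be $1$ on $(-\infty,2]$ without changing the sum. Then $\tilde\kappa(z)=-z^{-1}\int\kappa'(a)e^{za}da$ has a simple pole of residue $1$ at $z=0$, and $\kappa'$ is supported in $[2,\infty)$. Moving the line to $\Re z=-BL$ gives
\[
\sum_{n\geq1}\kappa\Big(\frac{\log n}L\Big)n^{-s-\alpha/L}=\zeta\Big(s+\frac\alpha L\Big)+O(T^{-A})
\]
uniformly for bounded complex $\alpha$. Cauchy's formula for the $j$th derivative at $\alpha=iy$ completes the proof.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:2}]
The zeros with $\gamma\leq T^{3/4}$ contribute $O(T^{3/4+\varepsilon})$. For the others, the Hardy--Littlewood approximate functional equation for $\zeta(s)^2$ \cite[Chapter 4]{ivic} gives
\[
|\zeta(\tfrac12+it)|^2\leq2\Big|\sum_{n\leq t/2\pi}\frac{d(n)}{n^{1/2+it}}\Big|+O(\log t),\qquad t=\gamma+y.
\]
Changing the range of summation to $n\leq\gamma/2\pi$ costs $O(T^{1/4-3/8+\varepsilon})$.

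For real coefficients with $|a(n)|\leq d(n)$, Ng's mean value formula \cite[Lemma 3]{ng} reads, on RH,
\begin{multline*}
\sum_{0<\gamma<T}\Big|\sum_{n\leq\gamma/2\pi}\frac{a(n)}{n^\rho}\Big|^2\\
=\frac T{2\pi}\bigg(L\sum_{n\leq T/2\pi}\frac{a(n)^2}n-2\sum_{mj\leq T/2\pi}\frac{\Lambda(j)a(m)a(mj)}{mj}\bigg)+O(TL^4\log L).
\end{multline*}
Its proof uses only the size of the coefficients, so the error term is uniform in them. As $d(mj)\leq d(m)d(j)$, the right hand side is $O(TL^5)$. Taking $a(n)=d(n)\cos(y\log n)$ and $a(n)=d(n)\sin(y\log n)$ proves (\ref{eq:upper}).

In Lemma \ref{lem:1}(a) the region $\max(|x|,|y|)>T^{1/4}$ contributes $O(T^{-A})$. In the rest of the integral, (\ref{eq:upper}) and the Cauchy--Schwarz inequality show that the product of the two zeta functions has norm $\|\cdot\|_T$ bounded in terms of $w$ alone. Minkowski's inequality gives (\ref{eq:upper2}).
\end{proof}

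\begin{proof}[Proof of Lemma \ref{lem:3}]
For $\gamma\asymp T$ and real $|x|\leq T^{1/4}$, the functional equation and Stirling's formula give
\[
\zeta\Big(\rho+\frac{ix}L\Big)=X(\rho)e^{-ix}\,\overline{\zeta\Big(\rho+\frac{ix}L\Big)}\Big(1+O\Big(\frac{1+|x|}L\Big)\Big).
\]
Insert this for both factors in Lemma \ref{lem:1}(a), with $F=F_\Psi$. By (\ref{eq:decay}) and (\ref{eq:upper}) the error has norm $O(1/L)$. The function $\overline{F(1-a,1-b)}$ has transform $\overline{\tilde F(ix,iy)}e^{ix+iy}$ at $(ix,iy)$, and it equals $F_{\Psi^*}(a,b)$. So the main term is $X(\rho)^2\overline{D_{\Psi^*}(\rho)}+O(T^{-A})$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:4}]
Write $F=F_\Psi$. By the support condition there are $\theta<\frac12$ and a smooth real function $\xi$, vanishing on $[\theta,\infty)$, such that $(1-\xi(a))(1-\xi(b))F(a,b)=0$. Put
\[
G(a,b)=\overline{F(a,b)}\,\xi(b)(2-\xi(a)).
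\]
Then
\begin{equation}\label{eq:G}
G(a,b)+G(b,a)=2\overline{F(a,b)},\qquad G(a,b)=0\ \text{ for }b\geq\theta.
\end{equation}
In particular $\overline{D_\Psi(\frac12+it)}=D[G](\frac12-it)$.

\medskip
\noindent{\it Step 1: Poisson summation.} Let $\hat w(y)=\int w(t)e^{ity}dt$ and
\[
a(m)=\sum_{km_1m_2=m}r_\delta(k)F\Big(\frac{\log m_1}L,\frac{\log m_2}L\Big).
\]
Since $|r_\delta(k)|\leq d(k)k^{1/L}$, we have $a(m)\ll T^\varepsilon$ for $m\leq T^4$. Expand (\ref{eq:I}) and integrate. The polynomial $D[G]$ has length at most $T^{7/4}$, so the terms with $km_1m_2>T^4$ are negligible. Writing $x=m/n$, we get
\[
I(\delta)=\sum_{m\leq T^4}\sum_{n\geq1}\frac{a(m)}{\sqrt{mn}}\sum_{l\geq1}\frac1{\sqrt l}\,G\Big(\frac{\log l}L,\frac{\log n}L\Big)T\hat w\Big(T\log\frac lx\Big)+O(T^{-A}).
\]
We replace the inner sum by
\begin{equation}\label{eq:linear}
\frac1{\sqrt x}\,G\Big(\frac{\log x}L,\frac{\log n}L\Big)\sum_{l\in\mathbb Z}T\hat w\Big(T\,\frac{l-x}x\Big).
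\end{equation}
In both sums the terms with $|l/x-1|>T^{-1+\varepsilon}$ are negligible. Each remaining term changes by $O(x^{-1/2}T^{2\varepsilon})$, and is zero in both sums unless $m\ll T^{7/4}$. For a given $m$ there are $O((1+m/T)T^{2\varepsilon})$ remaining pairs $(l,n)$, because $|ln-m|\leq mT^{-1+\varepsilon}$. The total error is therefore
\[
\ll T^{5\varepsilon}\sum_{m\ll T^{7/4}}\frac1m\Big(1+\frac mT\Big)\ll T^{3/4+5\varepsilon}.
\]
By Poisson summation, the sum over $l$ in (\ref{eq:linear}) is $2\pi x\sum_{j\geq1}w(2\pi jx/T)e(-jx)$. Hence
\begin{multline}\label{eq:poisson}
I(\delta)=2\pi\sum_{j,m,n\geq1}\frac{a(m)}n\,G\Big(\frac{\log(m/n)}L,\frac{\log n}L\Big)w\Big(\frac{2\pi jm}{nT}\Big)e\Big(-\frac{jm}n\Big)\\+O(T^{3/4+\varepsilon}).
\end{multline}

We separate variables by applying (\ref{eq:inverse}) to $F$, with variables $\alpha_1,\alpha_2$, and to $G$, with variables $\beta_1,\beta_2$. Put $\lambda=(\beta_2-\beta_1)/L$, and define a multiplicative function $b$ by
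\begin{equation}\label{eq:B}
B(s)=\sum_{h\geq1}\frac{b(h)}{h^s}=\zeta(s)\,\frac{\zeta\big(s+\frac{\alpha_1+\beta_1}L\big)\zeta\big(s+\frac{\alpha_2+\beta_1}L\big)\zeta\big(s+\frac{\delta+\beta_1}L\big)}{\zeta\big(s+\frac{\beta_1}L\big)}.
\end{equation}
Then on any four vertical lines
\begin{multline}\label{eq:separate}
\sum_{jm=h}a(m)\,G\Big(\frac{\log(m/n)}L,\frac{\log n}L\Big)\\
=\frac1{(2\pi i)^4}\int\tilde F(\alpha_1,\alpha_2)\tilde G(\beta_1,\beta_2)\,b(h)\,n^{-\lambda}\,d\alpha_1\,d\alpha_2\,d\beta_1\,d\beta_2.
\end{multline}
We write $Y=1+|\alpha_1|+|\alpha_2|+|\beta_1|+|\beta_2|$. By (\ref{eq:decay}), any fixed power of $Y$ is integrable against $\tilde F\tilde G$.

\medskip
\noindent{\it Step 2: nonprincipal characters.} Let $c_n(h)$ be Ramanujan's sum. We claim that $e(-jm/n)$ in (\ref{eq:poisson}) can be replaced by $c_n(jm)/\varphi(n)$ with an error $O(T^{1/2+\theta+\varepsilon})$. Only $n\leq T^\theta$ occur. Using (\ref{eq:separate}) on the imaginary axes, it is enough to show for these $n$ that
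\begin{equation}\label{eq:minor}
\sum_{h\geq1}b(h)\Big(e\Big(-\frac hn\Big)-\frac{c_n(h)}{\varphi(n)}\Big)w\Big(\frac{2\pi h}{nT}\Big)\ll nT^{1/2+\varepsilon}Y.
\end{equation}

Write $d=(h,n)$, $h=dh'$ and $n=dq$, so that $c_n(h)/\varphi(n)=\mu(q)/\varphi(q)$. This is the contribution of the principal character to the expansion of $e(-h'/q)$ in characters modulo $q$. Thus the left hand side of (\ref{eq:minor}) is
\begin{equation}\label{eq:characters}
\sum_{dq=n}\frac1{\varphi(q)}\sum_{\substack{\chi\bmod q\\ \chi\neq\chi_0}}\chi(-1)\tau(\overline\chi)\sum_{h'\geq1}b(dh')\chi(h')\,w\Big(\frac{2\pi h'}{qT}\Big),
\end{equation}
where the Gauss sums satisfy $|\tau(\overline\chi)|\leq\sqrt q$.

Let $B(s,\chi)$ be (\ref{eq:B}) with every zeta function replaced by $L(\cdot,\chi)$, and let $B_p(s,\chi)$ be its Euler factor at $p$. Then
\[
\sum_{h'\geq1}\frac{b(dh')\chi(h')}{h'^s}=B(s,\chi)\prod_{p^\nu\|d}\bigg(B_p(s,\chi)^{-1}\sum_{r\geq0}\frac{b(p^{\nu+r})\chi(p^r)}{p^{rs}}\bigg).
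\]
We have $|b(h)|\leq d_5(h)h^{1/L}$. So in $\Re s\geq\frac12$ the factor at $p$ is $O(d_5(p^\nu)p^{\nu/L})$, and the finite product is $O(T^\varepsilon)$. By GRH, $B(s,\chi)$ is holomorphic and $O((TY|s|)^\varepsilon)$ in $\Re s\geq\frac12+\varepsilon$. Mellin inversion now bounds the sum over $h'$ in (\ref{eq:characters}) by $O(q^{1/2}T^{1/2+\varepsilon}Y)$. This proves (\ref{eq:minor}).

\medskip
\noindent{\it Step 3: the Euler product.} Let $M$ be the main term of (\ref{eq:poisson}) after this replacement. Since $\theta<\frac12$, we have $I(\delta)=M+o(T)$. We now use (\ref{eq:separate}) on the lines
\[
\Re\alpha_1=2,\qquad\Re\alpha_2=3,\qquad\Re\beta_1=2,\qquad\Re\beta_2=4,
\]
where $|b(h)|\leq d_5(h)$. With $\tilde w(s)=\int_0^\infty w(x)x^{s-1}dx$, Mellin inversion gives
\begin{equation}\label{eq:M}
M=\frac1{(2\pi i)^5}\int\tilde F\tilde G\int_{(1+1/L)}2\pi\tilde w(s)\Big(\frac T{2\pi}\Big)^sZ(s)\,ds\,d\alpha_1\,d\alpha_2\,d\beta_1\,d\beta_2,
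\end{equation}
where
\[
Z(s)=\sum_{h,n\geq1}\frac{b(h)}{h^s}\,n^{s-1-\lambda}\,\frac{c_n(h)}{\varphi(n)}.
\]
This series converges absolutely on the line of integration. Indeed, in the variables $d,h',q$ of Step 2 its terms are at most
\[
d_5(d)\,d_5(h')\,d^{-1-2/L}\,h'^{-1-1/L}\,q^{-1/L}/\varphi(q).
\]

Put $y=p^{s-1-\lambda}$. The Euler factor of $Z(s)$ at $p$ is
\begin{equation}\label{eq:euler}
\sum_{r\geq0}\frac{b(p^r)}{p^{rs}}\Big(1+y+\cdots+y^r-\frac{y^{r+1}}{p-1}\Big).
\end{equation}
In the strip $\frac34\leq\Re s\leq1+1/L$ we have $|y|\leq1$, and (\ref{eq:euler}) equals
\[
1+\frac{b(p)}{p^s}+\frac{b(p)}{p^{1+\lambda}}-\frac1{p^{2-s+\lambda}}+O(p^{-3/2}).
\]
Therefore
\begin{equation}\label{eq:Z}
Z(s)=\frac{B(s)B(1+\lambda)}{\zeta(2-s+\lambda)}\,E(s),
\end{equation}
where $E(s)$ is a product of holomorphic factors that are $1+O(p^{-3/2})$ uniformly in the strip and in all the parameters.

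As $s\to1$ and the shifts $\alpha_i/L$, $\beta_i/L$, $\delta/L$ tend to $0$, the coefficient $b(p^r)$ tends to $d_3(p^r)$. Hence $E(s)$ tends to
\[
\prod_p\Big(1-\frac1p\Big)^5\sum_{r\geq0}\frac{d_3(p^r)}{p^r}\Big(r+1-\frac1{p-1}\Big)=\prod_p\Big(1-\frac1{p^2}\Big)=\frac6{\pi^2}.
\]
Here we used $\sum_rd_3(p^r)x^r=(1-x)^{-3}$ and $\sum_rr\,d_3(p^r)x^r=3x(1-x)^{-4}$.

Move the line in (\ref{eq:M}) to $\Re s=\frac34$. The new integral contributes $O(T^{3/4+\varepsilon})$. Writing $s=1+z/L$, the poles that we pass are at
\[
z=0,\qquad z=-\beta_1-\alpha_1,\qquad z=-\beta_1-\alpha_2,\qquad z=-\beta_1-\delta.
\]
Their real parts differ from one another by at least $1$, so they are simple. By (\ref{eq:B}) and (\ref{eq:Z}), each residue contains seven zeta values in the numerator and three in the denominator. All have the form $\zeta(1+\omega/L)$ with $\Re\omega$ bounded and $\omega\ll Y$, and $|\omega|\geq1$ for those in the numerator. Each numerator factor is thus $O(LY)$, and the reciprocal of each denominator factor is $O(Y^2/L)$. Since $2\pi(T/2\pi)^s=Te^z$, each residue is $O(TL^4Y^{13})$.

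We may therefore divide by $TL^4$ and pass to the limit under the integral, uniformly for $|\delta|=1$. Using $\zeta(1+\omega/L)\sim L/\omega$ and $\tilde w(1)=1$, we obtain
\begin{equation}\label{eq:limit}
\frac M{TL^4}\to\frac6{\pi^2}\,\frac1{(2\pi i)^4}\int\tilde F\tilde G\,\mathcal J\,d\alpha_1\,d\alpha_2\,d\beta_1\,d\beta_2,
\end{equation}
where, with a contour enclosing all four poles,
\[
\mathcal J=\frac{R(\beta_2)}{2\pi i}\oint e^zR(z+\beta_1)\Big(\frac1z-\frac1{\beta_2-\beta_1}\Big)dz.
\]

\medskip
\noindent{\it Step 4: the integrals over $\beta_1$ and $\beta_2$.} From (\ref{eq:g}) we have
\[
R(\beta_2)=\int_0^\infty g(v)e^{-\beta_2v}\,dv,\qquad\frac1{2\pi i}\oint e^{zu}R(z+\beta_1)\,dz=g(u)e^{-\beta_1u}.
\]
Inserting a factor $1/z$ in the last contour integral gives the primitive of $g(u)e^{-\beta_1u}$ that vanishes at $u=0$. Also $(\beta_2-\beta_1)^{-1}=\int_0^\infty e^{-(\beta_2-\beta_1)y}dy$. Thus
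\[
\mathcal J=\int_0^\infty g(v)e^{-\beta_2v}\,dv\,\bigg(\int_0^1g(u)e^{-\beta_1u}\,du-g(1)\int_0^\infty e^{-\beta_1(1-y)-\beta_2y}\,dy\bigg).
\]
Since $g(v)\ll Ye^v$ for $v\geq0$, all the integrals converge absolutely. By (\ref{eq:inverse}), integrating $\mathcal J$ against $(2\pi i)^{-2}\tilde G(\beta_1,\beta_2)$ gives
\begin{equation}\label{eq:twoterms}
\int_0^1\!\!\int_0^1g(u)g(v)G(u,v)\,du\,dv-g(1)\int_0^1g(v)\int_0^{1-v}G(1-y,v+y)\,dy\,dv.
\end{equation}
The ranges have been shortened using $G(a,b)=0$ for $b\geq1$.

By (\ref{eq:G}) and (\ref{eq:Psi}), the integral over $y$ equals $\overline{\Psi(1,v)}$. In the first term, the symmetry of $g(u)g(v)$ lets us replace $G$ by $\overline F$, and then by $\partial_u\overline\Psi$. We integrate by parts in $u$. The boundary term at $u=0$ vanishes because $g(0)=0$, and the one at $u=1$ cancels the second term of (\ref{eq:twoterms}). What remains is
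\[
-\int_0^1\!\!\int_0^1g'(u)g(v)\overline{\Psi(u,v)}\,du\,dv=\int_0^1\!\!\int_0^1g(u)g'(v)\overline{\Psi(u,v)}\,du\,dv.
\]
Substituting this in (\ref{eq:limit}) proves the lemma.
\end{proof}

\section{Support $\min(u,v)<\frac12$}\label{sect:low}

Let $\mathcal A_-$ be the space of $\Psi\in\mathcal A$ supported where $\min(u,v)<\frac12$. The following is a version, for general test functions, of the mean value theorem of Conrey, Ghosh and Gonek \cite{cgg}.

\begin{theorem}\label{theo:low}
Assume GRH. If $\Psi\in\mathcal A_-$, then $\|D_\Psi\|_T^2\to Q(\Psi)$.
\end{theorem}

We use the explicit formula (see \cite[Section 5.5]{ik}). If $H$ is the Fourier transform of a smooth compactly supported function, then
\begin{multline}\label{eq:explicit}
\sum_\gamma H(\gamma)=H\Big(\frac i2\Big)+H\Big(-\frac i2\Big)+\frac1{2\pi}\int_{-\infty}^\infty H(t)\Omega(t)\,dt\\
-\frac1{2\pi}\sum_{k\geq1}\frac{\Lambda(k)}{\sqrt k}\int_{-\infty}^\infty H(t)(k^{it}+k^{-it})\,dt,
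\end{multline}
where $\Omega(t)=\Re\frac{\Gamma'}\Gamma(\frac14+\frac{it}2)-\log\pi$.

\begin{proof}[Proof of Theorem \ref{theo:low}]
By Lemma \ref{lem:1}(b) we may multiply $\Psi$ by a symmetric cutoff that equals $1$ near $[0,1]^2$. So we may assume that $\Psi$ satisfies the hypothesis of Lemma \ref{lem:4}.

Let $V$ be the function whose Fourier transform is that of $w(t/T)$ multiplied by a fixed even smooth cutoff, supported in $[-1,1]$ and equal to $1$ near $0$. Then $V$ is entire, $V(\pm i/2)\ll T^{-A}$, and $V(t)-w(t/T)\ll T^{-A}(1+|t|)^{-2}$ for real $t$. Apply (\ref{eq:explicit}) to
\[
H(t)=V(t)\,D_\Psi(\tfrac12+it)\,D[\overline{F_\Psi}](\tfrac12-it).
\]
Since $D_\Psi$ has length at most $T^{7/4}$, the terms with $k>T^4$ vanish. We can then replace $V(t)$ by $w(t/T)$ with a negligible error.

Now $\Omega(t)=L+O(1)$ for $t\asymp T$. Also $r_0$ is the indicator function of $k=1$, and $\Lambda(k)=-L\,\partial_\delta r_\delta(k)|_{\delta=0}$. Hence
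\[
\sum_\gamma w\Big(\frac\gamma T\Big)|D_\Psi(\rho)|^2=\frac L{2\pi}\big(I(0)+2\Re I'(0)\big)+O(I(0)+1).
\]
Both $I$ and $\mathcal I$ are holomorphic in a neighbourhood of $|\delta|\leq1$. So Lemma \ref{lem:4} and Cauchy's formula give
\begin{equation}\label{eq:derivative}
\|D_\Psi\|_T^2\to\mathcal I(0)+2\Re\,\mathcal I'(0).
\end{equation}

At $\delta=0$ the function $g$ becomes $g_0(u)=(e^{-\alpha_1u}-e^{-\alpha_2u})/(\alpha_2-\alpha_1)$. Multiplying out,
\begin{equation}\label{eq:K}
\begin{split}
K(u,v):=g_0(u)g_0'(v)-g_0'(u)g_0(v)&=\frac{e^{-\alpha_1u-\alpha_2v}-e^{-\alpha_2u-\alpha_1v}}{\alpha_2-\alpha_1}\\
&=\int_v^ue^{-\alpha_1a-\alpha_2(u+v-a)}\,da.
\end{split}
\end{equation}
By (\ref{eq:inverse}) and (\ref{eq:Psi}), the integral of $K(u,v)$ against $(2\pi i)^{-2}\tilde F_\Psi$ is $\Psi(u,v)$. Symmetric functions integrate to zero against $\overline\Psi$, so in (\ref{eq:calI}) we may replace $g_0(u)g_0'(v)$ by $\frac12K(u,v)$. This gives
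\begin{equation}\label{eq:I0}
\mathcal I(0)=\frac12\int_0^1\!\!\int_0^1|\Psi(u,v)|^2\,du\,dv.
\end{equation}

At $\delta=0$ we have $\partial_\delta R(z)=-R(z)/z$. Therefore $\partial_\delta g=-P$ there, where $P(u)=\int_0^ug_0$. It follows that
\[
\partial_\delta\big(g(u)g'(v)\big)\big|_{\delta=0}=-P(u)g_0'(v)-g_0(u)g_0(v)=-\int_0^uK(x,v)\,dx-2g_0(u)g_0(v).
\]
The last term is symmetric, so
\[
\mathcal I'(0)=-\int_0^1\!\!\int_0^1\Big(\int_0^u\Psi(x,v)\,dx\Big)\overline{\Psi(u,v)}\,du\,dv.
\]
Twice the real part of the integrand is the derivative in $u$ of $|\int_0^u\Psi(x,v)dx|^2$. Thus
\begin{equation}\label{eq:I1}
2\Re\,\mathcal I'(0)=-\int_0^1\Big|\int_0^1\Psi(u,v)\,du\Big|^2dv.
\end{equation}
The theorem follows from (\ref{eq:derivative}), (\ref{eq:I0}) and (\ref{eq:I1}).
\end{proof}

As a check on the normalisation, take the discontinuous function equal to $u-v$ for $u+v\leq1$ and to $0$ otherwise. It corresponds to $\sum_{n\leq T/2\pi}d(n)n^{-s}$, and (\ref{eq:Q}) gives $Q=\frac1{24}-\frac1{30}=\frac1{120}$. This agrees with \cite[Theorem 2]{ng}.

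\section{Support $\max(u,v)>\frac12$}\label{sect:high}

Let $\mathcal A_+$ be the space of $\Psi\in\mathcal A$ supported where $\max(u,v)>\frac12$. Now both variables in $D_\Psi$ can be as large as $T$, and Step 2 in the proof of Lemma \ref{lem:4} would fail. The functional equation returns us to the previous case. We write $Q(\cdot,\cdot)$ for the Hermitian form associated with $Q$.

\begin{theorem}\label{theo:high}
Assume GRH. If $\Psi_1$ and $\Psi_2$ both lie in $\mathcal A_+$, or both lie in $\mathcal A_-$, then
\begin{equation}
\langle D_{\Psi_1},D_{\Psi_2}\rangle_T\to Q(\Psi_1,\Psi_2).
\end{equation}
\end{theorem}

\begin{proof}
If $\Psi\in\mathcal A_+$, then $\Psi^*\in\mathcal A_-$ and $Q(\Psi^*)=Q(\Psi)$. Since $|X(\rho)|=1$, Lemma \ref{lem:3} gives $\|D_\Psi\|_T=\|D_{\Psi^*}\|_T+o(1)$. By Theorem \ref{theo:low}, $\|D_\Psi\|_T^2\to Q(\Psi)$. This limit therefore holds on each of the complex vector spaces $\mathcal A_+$ and $\mathcal A_-$. As $D_\Psi$ is linear in $\Psi$, the theorem follows by polarisation.
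\end{proof}

\section{Unrestricted support}\label{sect:all}

The two support conditions together cover every point of the plane except $(\frac12,\frac12)$. We first use $\zeta(\rho)=0$ to make $\Psi$ small on the two squares
\[
S_-=[0,\tfrac12]^2,\qquad S_+=[\tfrac12,1]^2.
\]
We then remove a neighbourhood of the exceptional point and split what is left.

\begin{proof}[Proof of Theorem \ref{theo:general}]
Let $\kappa$ be as in Lemma \ref{lem:1}(c). Let $f$ be any smooth function on $\mathbb R$ with $f'(\frac12)=F_\Psi(\frac12,\frac12)$, and put
\[
N(u,v)=(f(u)-f(v))\kappa(u)\kappa(v),\qquad\Psi^\flat=\Psi-N.
\]
Near $[0,1]^2$ we have $F_N(a,b)=\frac12(f'(a)+f'(b))$. By Lemma \ref{lem:1}(b) and (c), for $s=\frac12+it$ and $t\asymp T$,
\[
D_N(s)=\zeta(s)\sum_{m\geq1}(f'\kappa)\Big(\frac{\log m}L\Big)m^{-s}+O(T^{-A}).
\]
At a zero this is $O(T^{-A})$. Also $Q(\Psi^\flat)=Q(\Psi)$ by (\ref{eq:Q}). The left hand side of (\ref{eq:general}), which we call $\Delta(\Psi)$, therefore equals $\Delta(\Psi^\flat)$.

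The function $\Psi^\flat$ vanishes on the diagonal, and $(\partial_u-\partial_v)\Psi^\flat=0$ at $(\frac12,\frac12)$ by the choice of $f$. So it vanishes to second order at that point. Fix $\omega\in C_c^\infty(\mathbb R)$ with $0\leq\omega\leq1$ and $\omega=1$ near $0$. For $0<r<1$ put
\[
\Psi_0(u,v)=\Psi^\flat(u,v)\,\omega\Big(\frac{u-1/2}r\Big)\omega\Big(\frac{v-1/2}r\Big),\qquad\Psi'=\Psi^\flat-\Psi_0.
\]
The functions $r^{-1}F_{\Psi_0}(\frac12+ra,\frac12+rb)$ of $(a,b)$ are supported in a fixed compact set, and each of their derivatives is bounded uniformly in $r$. The integral in (\ref{eq:upper2}) is unchanged by translating or dilating $F$. Hence $\limsup\|D_{\Psi_0}\|_T\ll r$. By (\ref{eq:upper2}) again $\|D_{\Psi^\flat}\|_T$ is bounded, and clearly $Q(\Psi')=Q(\Psi^\flat)+O(r)$. Thus
\begin{equation}\label{eq:centre}
\Delta(\Psi)\leq\Delta(\Psi')+O(r),
\end{equation}
with an implied constant independent of $r$.

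Let $\eta>0$ be so small that $\Psi'$ vanishes on $[\frac12-2\eta,\frac12+2\eta]^2$. Choose a smooth function $\xi_-$ with values in $[0,1]$, equal to $1$ on $(-\infty,\frac12-2\eta]$ and to $0$ on $[\frac12-\eta,\infty)$. Put $\xi_+(u)=\xi_-(1-u)$ and $\xi_0=1-\xi_--\xi_+$. Since $\Psi'(u,v)\xi_0(u)\xi_0(v)=0$, we have $\Psi'=\Psi_1+\Psi_2+\Psi_3$, where
\begin{align*}
\Psi_1&=\Psi'\cdot\big(\xi_-(u)\xi_-(v)+\xi_-(u)\xi_0(v)+\xi_0(u)\xi_-(v)\big)\in\mathcal A_-,\\
\Psi_2&=\Psi'\cdot\big(\xi_-(u)\xi_+(v)+\xi_+(u)\xi_-(v)\big)\in\mathcal A_-\cap\mathcal A_+,\\
\Psi_3&=\Psi'\cdot\big(\xi_+(u)\xi_+(v)+\xi_+(u)\xi_0(v)+\xi_0(u)\xi_+(v)\big)\in\mathcal A_+.
\end{align*}
Theorem \ref{theo:high} evaluates $\langle D_{\Psi_i},D_{\Psi_j}\rangle_T$ unless $\{i,j\}=\{1,3\}$. Therefore
\begin{equation}\label{eq:cross}
\|D_{\Psi'}\|_T^2-Q(\Psi')=2\Re\big(\langle D_{\Psi_1},D_{\Psi_3}\rangle_T-Q(\Psi_1,\Psi_3)\big)+o(1).
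\end{equation}
By the Cauchy--Schwarz inequality and Theorem \ref{theo:high},
\begin{equation}\label{eq:cs}
\Delta(\Psi')\leq2\sqrt{Q(\Psi_1)Q(\Psi_3)}+2|Q(\Psi_1,\Psi_3)|.
\end{equation}

Now let $\eta\to0$. In $L^2([0,1]^2)$, the functions $\Psi_1$ and $\Psi_3$ tend to $\Psi'1_{S_-}$ and $\Psi'1_{S_+}$. The product of these limits vanishes almost everywhere. So does the product of their integrals over $v$, which are supported in $u\leq\frac12$ and $u\geq\frac12$ respectively. By (\ref{eq:Q}), $Q(\Psi_1,\Psi_3)\to0$. Moreover $Q(\Psi_i)\leq\frac12\iint_{[0,1]^2}|\Psi_i|^2$ and $|\Psi'|\leq|\Psi^\flat|$. Using these facts in (\ref{eq:cs}), and then letting $r\to0$ in (\ref{eq:centre}), we obtain
\begin{equation}\label{eq:final}
\Delta(\Psi)\leq2\prod_\pm\bigg(\frac12\iint_{S_\pm}|\Psi(u,v)-f(u)+f(v)|^2\,du\,dv\bigg)^{1/2}.
\end{equation}

One factor involves only the values of $f$ on $[0,\frac12]$, and the other only its values on $[\frac12,1]$. Smooth functions with a prescribed derivative at $\frac12$ are dense in $L^2[0,1]$. So we can let $f$ approach the minimiser in (\ref{eq:Q}) on both halves at once. The right hand side of (\ref{eq:final}) then tends to $2\sqrt{Q_-(\Psi)Q_+(\Psi)}$.
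\end{proof}

In the applications we specify $\Psi$ only near $[0,1]^2$ and extend it to an element of $\mathcal A$. By Lemma \ref{lem:1}(b) the choice of extension does not matter.

\begin{proof}[Proof of Theorem \ref{theo:main}]
Take $F(a,b)=ab$, so that (\ref{eq:Psi}) gives
\[
\Psi(u,v)=\tfrac16(u^3-v^3)+\tfrac12(u^2v-uv^2).
\]
By Lemma \ref{lem:1}, $D_\Psi(\rho)=L^{-2}\zeta'(\rho)^2+O(T^{-A})$ for $\gamma\asymp T$.

Let $I$ have centre $c$ and length $\ell$. The polynomials
\[
p_1(u)=u-c,\qquad p_2(u)=(u-c)^2-\ell^2/12
\]
are orthogonal on $I$ to each other and to the constants. Their squared norms are $\ell^3/12$ and $\ell^5/180$. Up to a function of the form $f(u)-f(v)$, the function $\Psi$ equals $\frac12(p_2(u)p_1(v)-p_1(u)p_2(v))$. Hence
\[
Q_I(\Psi)=\frac14\cdot\frac{\ell^3}{12}\cdot\frac{\ell^5}{180}=\frac{\ell^8}{8640}.
\]
Thus $Q(\Psi)=1/8640$ and $Q_\pm(\Psi)=2^{-8}Q(\Psi)$. Theorem \ref{theo:general} becomes
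\[
\limsup_{T\to\infty}\bigg|\frac{2880\pi^3}{TL^9}\sum_\gamma w\Big(\frac\gamma T\Big)|\zeta'(\rho)|^4-1\bigg|\leq\frac1{128}.
\]
The summands are nonnegative. So we may approximate the indicator function of $(1,2]$ from above and below by multiples of admissible weights $w$, and then sum over dyadic intervals.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:shift}]
Take $F(a,b)=e(-x(a+b))$. Then $\Psi(u,v)=(u-v)e(-x(u+v))$, and $D_\Psi(\rho)=\zeta(\rho+2\pi ix/L)^2+O(T^{-A})$. Translating both variables by the same amount multiplies $\Psi$ by a constant of modulus $1$. Hence
\[
Q(\Psi)=\frac1{12}-\frac1{12}\bigg|\int_{-1/2}^{1/2}e(-xv)\,dv\bigg|^2-\bigg|\int_{-1/2}^{1/2}v\,e(-xv)\,dv\bigg|^2=\frac{W(x)}{12}.
\]
By scaling, $Q_\pm(\Psi)=2^{-4}W(x/2)/12$. Theorem \ref{theo:general} now gives the stated bound with the weight $w(\gamma/T)$. To remove the weight, approximate the indicator function of $(\varepsilon,1]$ from above and below. By (\ref{eq:upper}) the zeros with $\gamma\leq\varepsilon T$ contribute $O(\varepsilon TL^5)$ for large $T$, with an absolute constant. Letting $\varepsilon\to0$ completes the proof.
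\end{proof}

For higher derivatives the relative uncertainty decreases exponentially with the order.

\begin{theorem}
Assume GRH. For a fixed integer $j\geq1$ let
\[
\Psi_{(j)}(u,v)=\int_v^ua^j(u+v-a)^j\,da,\qquad C_j=\frac3{\pi^3}\,Q(\Psi_{(j)}).
\]
Then $C_j>0$, and
\begin{equation}
\limsup_{T\to\infty}\bigg|\frac1{C_jTL^{4j+5}}\sum_{0<\gamma\leq T}|\zeta^{(j)}(\rho)|^4-1\bigg|\leq2^{-2j-1}.
\end{equation}
\end{theorem}

\begin{proof}
Here $F(a,b)=(ab)^j$, and $D_{\Psi_{(j)}}(\rho)=L^{-2j}\zeta^{(j)}(\rho)^2+O(T^{-A})$. Since $(ab)^j$ is not a sum of functions of one variable, $\Psi_{(j)}$ is not of the form $f(u)-f(v)$. So $C_j>0$. The polynomial $\Psi_{(j)}$ is homogeneous of degree $2j+1$, which gives $Q_-(\Psi_{(j)})=2^{-4j-4}Q(\Psi_{(j)})$. The second line of (\ref{eq:Q}) shows that $Q_+\leq Q$. Apply Theorem \ref{theo:general} and remove the weight as in the proof of Theorem \ref{theo:main}.
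\end{proof}

The only loss in these arguments is the use of the Cauchy--Schwarz inequality on the cross term in (\ref{eq:cross}). By Lemma \ref{lem:3}, that term is
\[
\langle D_{\Psi_1},D_{\Psi_3}\rangle_T=\frac{\pi^3}{3TL^5}\sum_\gamma w\Big(\frac\gamma T\Big)X(1-\rho)^2D_{\Psi_1}(\rho)D_{\Psi_3^*}(\rho)+o(1).
\]
Conjectures (\ref{eq:hko}) and (\ref{eq:hughes}) would follow if it tended to zero as $T\to\infty$ and then $\eta\to0$. We have not been able to prove this.

\end{document}
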